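# A short proof of the local model for central Yang–Mills connections on a surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huebschmann proved that, near a central Yang–Mills connection $A$ on a closed surface, the Kuranishi map identifies the moduli space with the symplectic quotient of $H^1_A$ by the stabiliser of $A$. We give a short proof of the full statement, including compatibility with symplectic forms and momentum maps, for every compact structure group, connected or not. The only analytic inputs are linear Hodge theory, Sobolev multiplication, and the inverse and implicit function theorems. No slice theorem or normal form theorem is assumed.

## 1. The theorem

Let $\Sigma$ be a closed oriented Riemannian surface. Let $G$ be a compact Lie group with an invariant inner product on its Lie algebra $\mathfrak g$, and let $P\to\Sigma$ be a principal $G$-bundle. Write $\mathfrak c$ for the Lie algebra of the centre of $G$. A connection $B$ is *central Yang–Mills* if its curvature $K_B$ takes values in $\mathfrak c$ and $d_B{*K_B}=0$.

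Fix a smooth central Yang–Mills connection $A$. Put $d=d_A$, acting on $\operatorname{ad}P$-valued forms. Then $d^2=[K_A,\cdot\,]=0$. Let $\mathcal H^j\cong H^j_A(\Sigma,\operatorname{ad}P)$ be the space of harmonic $j$-forms, let $\pi$ be the harmonic projection, and put $h=d^*\Delta^{-1}(1-\pi)$. For a 1-form $a$, set

$$
\mu(a)=K_{A+a}-K_A=da+\tfrac12[a,a],\qquad F(a)=a+\tfrac12h[a,a].
$$

The map $F$ is the *Kuranishi map*.

**The moduli space.** Let $W^s$ denote the $L^2$ Sobolev space of order $s$, with norm $\|\cdot\|_s$, and let $W^\infty=C^\infty$. Fix any $k\in\{1,2,\dots,\infty\}$. Let $\mathcal N$ be the space of $W^k$ 1-forms $a$ such that $A+a$ is central Yang–Mills. Let $\mathcal G$ be the group of $W^{k+1}$ gauge transformations. The moduli space is $N=\mathcal N/\mathcal G$, with the quotient topology.

**The model.** The stabiliser $Z$ of $A$ is the group of parallel gauge transformations. Its Lie algebra is $\mathfrak z=\mathcal H^0$. The Atiyah–Bott form [AB] is

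$$
\sigma(a,b)=\int_\Sigma\langle a\wedge b\rangle ,
$$

and $\sigma(a,*b)$ is the $L^2$ inner product $(a,b)$. The operator $*$ is a complex structure on $\mathcal H^1$. Thus $\mathcal H^1$ is a unitary representation of $Z$ with symplectic form $\sigma$.

For a $W^1$ 1-form $a$, define $\vartheta(a)\in\mathfrak z^*$ by $\vartheta(a)(\phi)=\int_\Sigma\langle\phi,\mu(a)\rangle$. Since $d\phi=0$, Stokes' theorem and invariance of the inner product give

$$
\vartheta(a)(\phi)=\tfrac12\int_\Sigma\langle\phi,[a,a]\rangle=\tfrac12\,\sigma([\phi,a],a). \tag{1}
$$

Let $\Theta$ be the restriction of $\vartheta$ to $\mathcal H^1$. By (1), it is the standard quadratic momentum map of this representation. Under the duality $H^2_A\cong\mathfrak z^*$, it sends $x$ to the class of $\frac12[x,x]$.

Define $\|\cdot\|_1$ using $A$ and the Levi-Civita connection, so that it is $Z$-invariant. Let $U$ be the ball $\|a\|_1<\varepsilon$ in the space of $W^1$ 1-forms, and put

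$$
M=\{a\in U:\ d^*a=0,\ \ d^*\mu(a)=0\},\qquad S=M\cap\mathcal N .
$$

**Theorem** (Huebschmann [H]). *For all sufficiently small $\varepsilon>0$ the following hold.*

**(a)** *$M$ is a finite-dimensional $Z$-invariant manifold of smooth forms, on which the $W^s$ topologies, $1\le s\le\infty$, agree. The map $F$ restricts to a $Z$-equivariant diffeomorphism from $M$ onto an open neighbourhood $D$ of $0$ in $\mathcal H^1$.*

**(b)** *On $M$ we have $F^*\sigma=\sigma$ and $\Theta\circ F=\vartheta$. In particular $(M,\sigma)$ is symplectic with momentum map $\vartheta$. Moreover $F(S)=D\cap\Theta^{-1}(0)$.*

**(c)** *The natural map $S/Z\to N$ is a homeomorphism onto an open neighbourhood of $[A]$.*

*Consequently $[A+a]\mapsto[F(a)]$, for $a\in S$, is a homeomorphism from an open neighbourhood of $[A]$ in $N$ onto an open neighbourhood of $[0]$ in $\Theta^{-1}(0)/Z$.*

This is Theorem A of [H] in its precise form, Corollary 2.31 and Theorem 2.32. The maps $\Phi_A$, $\vartheta_A$, $\Theta_A$ there are our $F$, $\vartheta$, $\Theta$. The manifold $\mathcal M_A$ there is the part of $A+M$ lying over a small ball in $D$.

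## 2. Earlier proofs, and what is new

Arms, Marsden and Moncrief [AMM] used the Kuranishi map to show that zero sets of momentum maps are locally quadratic cones. Huebschmann [H] follows their method. He substitutes $a+\frac12h[a,a]$ and its derivative into $\Theta$ and $\sigma$, and shows that five cross terms vanish. He then quotes the slice theorem to pass to the quotient. Fan [F, §5] gives a compact version of the momentum map computation for Higgs bundles. This route, a cross-term computation followed by a slice theorem, is the most direct earlier proof that I know.

There are also two more general approaches. Goldman and Millson [GM1, GM2] obtain quadratic singularities from the deformation theory of differential graded Lie algebras. Diez and Rudolph [DR] treat this moduli space through a normal form theorem for momentum maps in infinite dimensions.

The theorem is not new. The contribution of this note is a proof that removes both main parts of the direct route.

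1. **There are no cross terms to compute.** On $M$ the Kuranishi map equals the linear map $\pi$. This map preserves $\sigma$ on the whole vector space $\ker d^*$. The symplectic statement and the momentum statement are this one identity, evaluated on two pairs of vectors. This replaces 2.18–2.27 of [H].

2. **The slice theorem is not needed.** Its usual proof (cf. [DK, §4.2]) builds a tube around the gauge orbit and excludes distant gauge transformations by a compactness argument. We instead do Hodge theory in the bundle of algebras spanned by $G$, which is flat because $A$ is central. A single linear estimate then shows that every gauge transformation between small coclosed forms is parallel. Of the usual proof, only the elementary existence of a Coulomb gauge remains, and we prove it.

Both simplifications use the same fact: the Hodge operators commute with multiplication by parallel sections. We also derive directly from (1) that all central Yang–Mills connections on $P$ have the same curvature, which [H] quotes from [H2].

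The ingredients have antecedents. The harmonic part is a familiar coordinate on a Kuranishi slice; see [BS, §2] and, recently, [KW]. Our momentum identity is the degree-one case of the fact, central to [GM1], that passing from $d^c$-closed forms to their cohomology classes preserves brackets. Splitting a gauge transformation into a parallel part and a remainder is a standard device at simple connections; see [HWW, Theorem 2.2], which follows Kim and Kobayashi. Buchdahl and Schumacher [BS, §4] treat the holomorphic analogue of Step 4 for polystable vector bundles.

## 3. Tools

### A flat bundle of algebras

Embed $G$ in some $O(n)$, and let $R$ be the real linear span of $G$ in the algebra of $n\times n$ matrices. Then $R$ is an algebra containing $G$ and $\mathfrak g$, and $\mathfrak c$ commutes with $R$. Extend the inner product of $\mathfrak g$ to a conjugation-invariant inner product on $R$, using an invariant complement.

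Let $E=P\times_GR$, where $G$ acts by conjugation. This bundle of algebras contains $\operatorname{ad}P$, and gauge transformations are sections of it. On $E$-valued forms we still have $d^2=[K_A,\cdot\,]=0$, so $\pi$ and $h$ are defined there too.

Write the gauge action as $g(A+a)=A+g\cdot a$, where $g\cdot a=gag^{-1}-(dg)g^{-1}$. Then

$$
g\cdot a=b\iff dg=ga-bg,\qquad\qquad \mu(g\cdot a)=g\,\mu(a)\,g^{-1}. \tag{2}
$$

The second formula is the transformation law of curvature, together with $gK_Ag^{-1}=K_A$.

### Two textbook facts

**Hodge theory** (see [LM, Ch. III, §5]). The harmonic forms, that is, the forms that are closed and coclosed, are smooth and form a finite-dimensional space. The operator $h$ is bounded $W^s\to W^{s+1}$ for $s\ge0$. We have

$$
1=\pi+dh+hd,\qquad \pi h=0,\qquad \ker h=\ker d^*,\qquad d^*=-{*d*}. \tag{3}
$$

Harmonic, exact and coexact forms are mutually orthogonal.

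**Sobolev multiplication** (see [BH]). On a closed surface $W^2\subset C^0$, and pointwise multiplication is bounded

$$
W^s\times W^t\to W^r\qquad\text{if }\ 0\le r\le\min(s,t)\ \text{ and }\ s+t>r+1. \tag{4}
$$

In particular, the $W^2$ sections of $E$ form a Banach algebra, and the $W^1$ forms are a Banach bimodule over it. So (2) holds for $g\in W^2$ and $a\in W^1$.

### Parallel sections

**Lemma.** *Left and right multiplication by a parallel section of $E$ commute with $d^*$, $\pi$ and $h$.*

*Proof.* Such a multiplication commutes with $d$ and $*$, hence with $d^*$ and $\Delta$. It therefore preserves $\ker\Delta$ and $\operatorname{im}\Delta$. So it commutes with $\pi$, with $\Delta^{-1}(1-\pi)$, and with $h$. ∎

The same argument applies to the orthogonal projection $E\to\operatorname{ad}P$. Hence the Hodge operators of $E$ restrict to those of $\operatorname{ad}P$.

## 4. Proof of the theorem

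### Step 1. The space $\mathcal N$ is the zero set of $\mu$

On $\mathfrak c$-valued forms, $d_{A+a}=d$. If $\mu(a)=0$, then $K_{A+a}=K_A$, so $A+a$ is central Yang–Mills. Conversely, if $A+a$ is central Yang–Mills, then $\phi=*\mu(a)$ is $\mathfrak c$-valued and parallel. By (1),

$$
\|\mu(a)\|_0^2=\vartheta(a)(\phi)=\tfrac12\sigma([\phi,a],a)=0 .
$$

### Step 2. On $M$, the Kuranishi map is the harmonic projection

By (4) and the Lemma, $F$ is a $Z$-equivariant continuous polynomial map of the space of $W^1$ 1-forms to itself. Its derivative at $0$ is the identity. For small $\varepsilon$ it therefore maps $U$ diffeomorphically onto an open set.

Substituting $a=\pi a+dha+hda$ for the linear term of $F$ gives the Hodge decomposition of $F(a)$:

$$
F(a)=\pi a+dha+h\mu(a). \tag{5}
$$

The exact term vanishes if and only if $d^*a=0$. The coexact term vanishes if and only if $d^*\mu(a)=0$. Hence

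$$
M=U\cap F^{-1}(\mathcal H^1),\qquad F|_M=\pi|_M ,
$$

and $F$ maps $M$ diffeomorphically and equivariantly onto $D=F(U)\cap\mathcal H^1$.

The inverse $\alpha\colon D\to M$ satisfies $\alpha(x)=x-\frac12h[\alpha(x),\alpha(x)]$. By (4), $a\mapsto h[a,a]$ is a bounded quadratic map $W^s\to W^{s+1/2}$ for every $s\ge1$. By induction, $\alpha$ is smooth as a map into every $W^s$. This proves (a).

Together with Step 1, it also gives

$$
S=\{a\in U:\ d^*a=0,\ \ \mu(a)=0\}. \tag{6}
$$

### Step 3. The projection preserves the symplectic form and the momentum map

We claim that

$$
\sigma(a,b)=\sigma(\pi a,\pi b)\qquad\text{for all coclosed $W^1$ 1-forms $a,b$.} \tag{7}
$$

Indeed, $b-\pi b=hdb$ is coexact, so it equals $*df$ for some 0-form $f$. Then

$$
\sigma(a,b-\pi b)=(a,df)=(d^*a,f)=0 .
$$

So we may replace $b$ by $\pi b$. By antisymmetry we may then replace $a$ by $\pi a$.

Tangent vectors to $M$ are coclosed, and $F|_M$ is the restriction of the linear map $\pi$. So (7) says that $F^*\sigma=\sigma$ on $M$.

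Now let $a\in M$ and $\phi\in\mathfrak z$. By the Lemma, $[\phi,a]$ is coclosed and $\pi[\phi,a]=[\phi,\pi a]$. By (1) and (7),

$$
\vartheta(a)(\phi)=\tfrac12\sigma([\phi,a],a)=\tfrac12\sigma([\phi,\pi a],\pi a)=\Theta(F(a))(\phi).
$$

Finally, $d^*\mu(a)=0$ means that $*\mu(a)\in\mathfrak z$, and $\vartheta(a)(*\mu(a))=\|\mu(a)\|_0^2$. So on $M$ the maps $\mu$ and $\vartheta=\Theta\circ F$ have the same zeros. This proves (b).

### Step 4. The map $S/Z\to N$ is injective

Suppose that $a,b\in S$ and $g\cdot a=b$, where $g\in\mathcal G$ is arbitrary. Regard $g$ as a section of $E$. By (3), $g=p+v$, where $p=\pi g$ is parallel and $v=h\,dg$.

Since $ha=hb=0$, the Lemma gives $h(pa-bp)=p\,(ha)-(hb)\,p=0$. So by (2),

$$
v=h(ga-bg)=h(va-bv).
$$

Multiplication $W^1\times W^1\to W^0$ and $h\colon W^0\to W^1$ are bounded. Hence

$$
\|v\|_1\le C\,(\|a\|_1+\|b\|_1)\,\|v\|_1\le 2C\varepsilon\,\|v\|_1 ,
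$$

with $C$ independent of $a$, $b$, $g$ and $\varepsilon$. If $2C\varepsilon<1$, then $v=0$. Thus $g$ is parallel, that is, $g\in Z$.

### Step 5. The map $S/Z\to N$ is open

We first construct the Coulomb gauge. For an $\operatorname{ad}P$-valued 0-form $u\in W^2$ and 1-form $b\in W^1$, put

$$
\Gamma(u,b)=h(e^u\cdot b)-\pi u .
$$

By (4), $\Gamma$ is a smooth map into the $W^2$ sections of $\operatorname{ad}P$. It vanishes at $(0,0)$, where its derivative in $u$ is $-hd-\pi=-1$. By the implicit function theorem, for $b$ in an open $W^1$ neighbourhood $V$ of $0$, the equation $\Gamma(u,b)=0$ has a unique small solution $u(b)$, depending continuously on $b$.

Put $\rho(b)=e^{u(b)}\cdot b$. Applying $\pi$ to the equation gives $\pi u(b)=0$, and so $h\rho(b)=0$. Thus $\rho$ is a $W^1$-continuous map from $V$ to the coclosed forms. If $b\in V$ is already coclosed, then $\Gamma(0,b)=0$, so $\rho(b)=b$. Take $\varepsilon$ small enough that $U\subset V$.

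Now let $O\subset S$ be open. By (a), $O=S\cap U'$ for some $W^1$-open set $U'\subset U$. The set

$$
O'=\{b\in\mathcal N\cap V:\ \rho(b)\in U'\}
$$

is open in $\mathcal N$ and contains $O$.

Let $b\in O'$. By Step 1, (2) and (6), we have $\rho(b)\in O$. In particular $\rho(b)$ is smooth. The transformation $g=e^{u(b)}\in W^2$ satisfies $dg=gb-\rho(b)g$. By (4), $g\in W^j$ implies $g\in W^{j+1}$ for each integer $2\le j\le k$. Hence $g\in\mathcal G$.

So $O$ and $O'$ have the same image in $N$. This image is open, because the quotient map of a group acting by homeomorphisms is open.

The map $S/Z\to N$ is therefore continuous, injective and open, which proves (c).

By (a) and (b), $F$ induces a homeomorphism from $S/Z$ onto $(D\cap\Theta^{-1}(0))/Z$, which is an open neighbourhood of $[0]$ in $\Theta^{-1}(0)/Z$. Together with (c), this gives the last assertion of the theorem. ∎

**Remark.** Step 4 with $a=b$ shows that the stabiliser of $A+a$ in $\mathcal G$ equals the stabiliser of $F(a)$ in $Z$, for every $a\in S$. Also, neither $\varepsilon$ nor $S$ depends on $k$. So the same chart serves for smooth connections and for every Sobolev completion considered here.
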